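\documentclass[prb,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{The short time part of the self memory function of a dense fluid beyond binary collision approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the first correction to the binary collision description of the memory function for self correlations in a dense classical fluid. The potential has a repulsive core of softness $\e$ and a smooth attractive part. Noah-Vanhoucke and Andersen suggested that the memory function consists of a repulsive binary collision term (the short time approximation, or STA), a second short time part of unknown nature, and a slow part. We prove such a decomposition for small $\e$, at any temperature and chemical potential and uniformly in the volume, and give the second part explicitly. It is determined by repulsive collisions of two and three particles and by static correlations at contact. The resulting approximation is exact at $t=0$. On the collision time scale its error is $O(\e^{1-\delta})$ for every $\delta>0$, whereas the error of the STA is of order one. The second part has an inverse cube tail in time, of definite sign, caused by simultaneous contacts of three particles. Because of this tail, the order of the STA error cannot be reduced by any member of a class of binary collision approximations that contains all those tabulated by Noah-Vanhoucke and Andersen.
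\end{abstract}

\maketitle

\section{Introduction}

An atom in a dense liquid first loses memory of its velocity through brief encounters with the repulsive cores of its neighbors. For hard spheres this idea leads to the Enskog equation, which gives the exact initial slope of the velocity autocorrelation function.\cite{LPS} For continuous potentials it leads to the practice of writing the memory function as a binary collision term plus a slowly decaying mode coupling term.\cite{SS} Several microscopic expressions for the binary term have been proposed.\cite{MY,PRJ,MSB}

A systematic approach uses the softness of the core as a small parameter. De Schepper\cite{dS} resummed the dominant pair terms for steep inverse power potentials, and Dufty and Ernst\cite{DE} extended his analysis to other correlation functions. Ranganathan and Andersen\cite{RA} summed the most divergent diagrams for a fluid that also has attractive forces, and obtained the short time approximation (STA). These are formal calculations of the leading order.

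Three particle effects at short times are known for hard spheres. The $t^2$ term of the velocity autocorrelation function contains the triplet distribution at contact and a contribution from recollisions,\cite{dSC} and Leegwater and van Beijeren\cite{LvB} obtained corresponding results for collective variables. Hard sphere collisions have no duration, so these results do not describe times comparable to the duration of a collision.

Noah-Vanhoucke and Andersen\cite{NVA} tested the STA and many other binary collision approximations against simulations of the Lennard-Jones liquid. None improved systematically on the STA. They speculated that the memory function contains a second short time part, in addition to the STA and a slow part. Their work leaves three questions.

\noindent 1.\quad Does the second short time part exist, and what is it?

\noindent 2.\quad Can a theory whose dynamics consists of brief repulsive collisions be derived that is exact at $t=0$?

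\noindent 3.\quad Could a better choice of effective pair potentials improve on the STA?

In this paper we answer these questions in the limit of a steep core, by calculating the next order of the expansion from the $N$ particle equations of motion with a bound on the remainder. We are not aware of an earlier calculation of this order. We use no density expansion, closure approximation, or assumption about the decay of static correlations. We restrict attention to short ranged forces and to the scalar memory function that was extracted from simulation data in Ref.~\onlinecite{NVA}.

\section{The memory function and binary collision approximations}

\subsection{Self correlation function}

We use units in which the mass, $k_BT$, and the range of the repulsive force are one. The fluid is in grand canonical equilibrium at activity $e^\mu$ in a periodic cube, whose side $L$ exceeds a fixed large multiple of the range of the potential. Its density is $\rho$. For a property $X_1$ of a tagged particle, $\av{X_1}$ means $\av{\sum_iX_i}_{eq}/\av N_{eq}$. This average is stationary.

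The self longitudinal current correlation function is
$$J(t)=\av{p_{1z}(t)\,p_{1z}(0)\,e^{-ik\,\delta z(t)}},$$
where $\delta z$ is the displacement of the particle along the $z$ axis. The memory function $K(k,t)$ is defined by
\begin{equation}\label{eq:K}
\dot J+(K+k^2)*J=0,
\end{equation}
where $*$ is convolution over $[0,t]$. Equivalently, the incoherent scattering function obeys $\ddot F_s+k^2F_s+K*\dot F_s=0$. Thus $K$ is the second order Mori-Zwanzig memory function. At small $k$, $-K$ is the extracted function $\hat M^{(s)}_{\hat k\hat k}$ of Ref.~\onlinecite{NVA}.

\subsection{The potential}

The pair potential is
$$u(r)=u_r(r)+u_a(r),\qquad u_r(r)=\phi\big((r-1)/\e\big),\qquad 0<\e\le 1/2 .$$
The part $u_a$ is independent of $\e$, has finite range $r_a$, and has a Lipschitz derivative. The function $\phi(x)$ is infinite for $x\le-1$ and zero for $x\ge0$. On $(-1,0]$ it is $C^3$, diverges at $-1$, and satisfies
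\begin{equation}\label{eq:phi}
\phi(0)=\phi'(0)=0,\qquad \kappa\le\phi''\le C(1+\phi)^\gamma,
\end{equation}
with $\kappa>0$ and $1\le\gamma<2$. We also assume that $|\phi'''|$ is bounded by a polynomial in $\phi$.

An example is $\phi\propto[(1+x)^{-6}-1]^2$, for which $\gamma=7/6$. At $\e=1$ this would be the Weeks-Chandler-Andersen\cite{WCA} repulsive part of the Lennard-Jones potential. We write
$$f=-\phi'\ge0,\qquad \tau_c=\pi/\sqrt{2\kappa}.$$
Since $f(x)\ge\kappa|x|$ for $x<0$, Sturm comparison with a harmonic oscillator shows that a two particle collision under $u_r$ lasts at most $\e\tau_c$.

Let $g_n$ be the $n$ particle distribution functions and let $y_n=g_n\exp\sum_{i<j}u_r(r_{ij})$. We write $g(r)$ and $y(r)$ for the orientational averages of $g_2$ and $y_2$. We write $y_3(c)$ for the orientational average of $y_3$ when one particle is at unit distance from the other two and the cosine of the bond angle is $c$. Define
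$$B_2=\frac{4\pi}3\rho\,y(1),\qquad B_2'=\frac{4\pi}3\rho\,y'(1),\qquad B_3(c)=\frac{8\pi^2}3\rho^2y_3(c).$$
These are properties of the actual fluid. They are bounded, and $B_3$ is bounded away from zero (Appendix~\ref{app:static}). All integrals over $c$ run from $-1$ to $1/2$.

Constants may depend on $\phi$, $u_a$, $\mu$, $k$, and the parameters $\T$ and $\alpha$ introduced below, but never on $\e$ or $L$. The notation $X=\Ot(Y)$ means that $|X|\le C_\delta\,\e^{-\delta}Y$ for every $\delta>0$.

\subsection{Binary collision approximations}

At $k=0$ the approximations tested in Ref.~\onlinecite{NVA} have the form
\begin{equation}\label{eq:bin}
K_{bin}(t)=\frac\rho3\int d\vv r\,g(r)\,\big\langle\nabla V_{21}(\vv r)\cdot\nabla V_{12}(\vv r(t))\big\rangle .
\end{equation}
Two particles start with separation $\vv r$ and Maxwellian momenta, and move under the potential $V_{22}$. In some versions each momentum is also redrawn from the Maxwellian at a constant rate (BGK collisions). The STA, denoted $K_{STA}$, has $V_{12}=V_{21}=V_{22}=u_r$ and no BGK collisions. It is of order $1/\e$ and vanishes for $t>\e\tau_c$.

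We call an approximation \emph{admissible} if, uniformly in $\e$ and $L$, the BGK rate is bounded and each $V_{ij}=u_r+\psi_{ij}$, where $\psi_{ij}$ has bounded range and $\psi_{ij}'$ is bounded everywhere and Lipschitz for $r>1$. The bare potential, the potential of mean force (cut off smoothly at a fixed range), and their repulsive parts are all of this form (Appendix~\ref{app:static}). Hence every approximation in Table I of Ref.~\onlinecite{NVA} is admissible.

\subsection{Two and three particle collision functions}

In this subsection time and the gaps $r_{ij}-1$ are measured in units of $\e$. The gap $x$ of an isolated pair, and its linear response $\zeta$ to a constant force, obey
\begin{equation}\label{eq:pair}
\ddot x=2f(x),\qquad \ddot\zeta=2f'(x)\zeta+1,\qquad\zeta(0)=\dot\zeta(0)=0 .
\end{equation}
Let $\av\cdot_2$ denote integration over initial conditions with weight $(4\pi)^{-1/2}e^{-E}$, where $E=\dot x^2/4+\phi(x)$. Define
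$$S_0(\tau)=\av{f(x(0))f(x(\tau))}_2,\qquad S_1(\tau)=\av{f(x(0))f'(x(\tau))\zeta(\tau)}_2,\qquad S_2=S_0*S_0*1 .$$
Both $S_0$ and $S_1$ vanish for $\tau>\tau_c$. A collision with incoming speed $v$ has $\int f\,d\tau=v$, and such collisions have flux $(4\pi)^{-1/2}ve^{-v^2/4}dv$. Therefore $\int_0^\infty S_0=2/\sqrt\pi$, and $S_2=4/\pi$ for $\tau>2\tau_c$.

For a particle with two neighbors at a bond angle with cosine $c$, the two gaps obey
\begin{equation}\label{eq:wedge}
\ddot\xi=2f(\xi)+cf(\eta),\qquad \ddot\eta=cf(\xi)+2f(\eta).
\end{equation}
This is motion in a wedge with soft walls. It conserves
$$E=Q+\phi(\xi)+\phi(\eta),\qquad Q=(\dot\xi^2-c\,\dot\xi\dot\eta+\dot\eta^2)/(4-c^2),$$
and $|\dot\xi|,|\dot\eta|\le2\sqrt E$. For Maxwellian particles, $(\dot\xi,\dot\eta)$ has the Gaussian density $p_c\propto e^{-Q}$, with variances $2$ and covariance $c$. Let $\av\cdot_3$ denote integration with the invariant weight $p_ce^{-\phi(\xi)-\phi(\eta)}$, and define
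\begin{equation}\label{eq:W}
W(\tau,c)=\big\langle f(\xi(0))\,[\ddot\xi(\tau)-\ddot x(\tau)]\big\rangle_3 ,
\end{equation}
where $x$ has the same initial conditions as $\xi$. The integral converges because the bracket vanishes unless $\eta(0)\le2\tau\sqrt E$. Since $\int fe^{-\phi}=1$, we have $W(0,c)=c$.

\section{Results}

\subsection{The correction to the STA}

Define
\begin{eqnarray}
\Delta&=&2k^2+\frac\rho3\int d\vv r\,g(r)\,\big[\nabla^2u-(u_r')^2\big],\\
\Phi(\tau)&=&2B_2'S_1(\tau)+B_2^2S_2(\tau)+\int dc\,B_3(c)\,\big[W(\tau,c)-c-2cS_1(\tau)\big].\label{eq:Phi}
\end{eqnarray}

\begin{theorem}\label{th:main}
For every $\T>0$, uniformly for $0\le\tau\le\T$,
\begin{equation}\label{eq:main}
K(k,\e\tau)=K_{STA}(\e\tau)+\Delta+\Phi(\tau)+\Ot(\e).
\end{equation}
At $\tau=0$ the remainder is exactly zero.
\end{theorem}

No attractive force appears in the trajectories that define $\Phi$. The attractions influence its time dependence only through $B_2$, $B_2'$ and $B_3$.

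\subsection{The three parts of the memory function}

For centered Gaussian variables $X,Y$ with variance $2$ and correlation coefficient $\lambda$, the mean of $X_+^2Y_+^2$, where $X_+=\max(X,0)$, is
$$\Psi(\lambda)=\frac2\pi\left[3\lambda\sqrt{1-\lambda^2}+(1+2\lambda^2)\arccos(-\lambda)\right].$$
With $\Theta$ the step function, let
\begin{eqnarray}
W_\infty(c)&=&c\,\Psi(-c/2)+\frac{2\,\Theta(-c)}{|c|}\,\Psi(c^2/2-1),\label{eq:Winf}\\
\Phi_\infty&=&\frac4\pi B_2^2+\int dc\,B_3(c)\,[W_\infty(c)-c].\nonumber
\end{eqnarray}
The two terms of $W_\infty$ describe successive collisions and recollisions, the events familiar from hard sphere theory.\cite{dSC,LvB} We now write
\begin{equation}\label{eq:three}
K=K_{STA}+K_2+K_3,\qquad K_2(t)=\Phi(t/\e)-\Phi_\infty ,
\end{equation}
which defines $K_3$. The next theorem shows that $K_2$ is a short time part.

\begin{theorem}\label{th:tail}
For all $\tau\ge0$, $|K_2(\e\tau)|\le C(1+\tau)^{-3}\ln(2+\tau)$. As $\tau\to\infty$, uniformly in $\e$ and $L$,
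\begin{equation}\label{eq:tail}
\frac1\tau\int_\tau^{2\tau}K_2(\e s)\,ds=-\frac{3}{8\tau^3}\left[\int_{-1}^0dc\,B_3(c)\mathcal A(c)+o(1)\right].
\end{equation}
The amplitude $\mathcal A(c)$ is given by eq.~(\ref{eq:A}) and is strictly positive for $c<0$.
\end{theorem}

By Theorem~\ref{th:main}, $K_3$ equals the constant $\Delta+\Phi_\infty$ on the collision time scale, up to $\Ot(\e)$. Its running mean keeps this value for much longer.

\begin{theorem}\label{th:slow}
For every $0<\alpha<1$, uniformly in $L$,
$$\lim_{\e\to0}\ \sup_{0<t\le\e^\alpha}\left|\frac1t\int_0^tK_3(k,s)\,ds-\Delta-\Phi_\infty\right|=0 .$$
\end{theorem}

\subsection{The limit of binary collision approximations}

\begin{theorem}\label{th:nogo}
There are $\T<\infty$ and $c_0>0$ such that every admissible approximation satisfies
$$\sup_{0\le t\le\e\T}|K(0,t)-K_{bin}(t)|\ge c_0$$
for all sufficiently small $\e$.
\end{theorem}

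\section{Calculation on the collision time scale}\label{sec:short}

This section proves Theorem~\ref{th:main}. The force on particle $i$ is $\vv F_i=\vv R_i+\vv A_i$, where $\vv R_i=\sum_j\vv R_{ij}$ comes from $u_r$ and $\vv A_i$ from $u_a$. Particles are always at least $1/2$ apart, so $|\vv A_i|\le C$. We first expand the force correlation function
$$G(t)=\tfrac13\av{\vv F_1(0)\cdot\vv F_1(t)}=G_r(t)+G_a(t),\qquad G_r(t)=\tfrac13\av{\vv R_1(0)\cdot\vv R_1(t)} .$$

\subsection{Reduction to small clusters}

This subsection applies to any fixed $t\le\e^\alpha$. Let $\Lambda=|\ln\e|^\theta$ with $1<\theta<2/\gamma$. Then $\Lambda$ and $\exp(C\Lambda^{\gamma/2})$ are $\Ot(1)$, while $e^{-\Lambda/C}$ is smaller than any power of $\e$. We call an initial state \emph{typical} if two conditions hold.

\noindent(i) At each time in $[0,1]$, all particles within distance $r_a+6$ of particle 1 have $|\vv p|^2\le\Lambda$.

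\noindent(ii) At times $0$ and $t$, all pairs of such particles have $u_r\le\Lambda$.

Atypical states have probability at most $Ce^{-\Lambda/4}$ (Appendix~\ref{app:dyn}). Every quantity averaged below has moments bounded by powers of $1/\e$. For $\zeta$ this follows from $|\zeta|\le C\exp[C(1+E)^{\gamma/2}]$ and $\gamma<2$. By the Schwarz inequality we may therefore include or omit atypical states at will.

Two particles are \emph{linked} if their initial distance is less than $1+\ell$, where $\ell=2(t+\e)\sqrt\Lambda$. The \emph{cluster} is the set of particles joined to particle 1 by chains of links. In a typical state, a cluster of at most three particles feels no repulsive force from outside during $[0,t]$. The attractive forces on its members change by $\Ot(t)$ during that time.

Introduce the weighted average
$$\wav Y=\Big\langle\sum_{j\ne1}|\vv R_{1j}(0)|\,Y\Big\rangle .$$
In each term we call particle $j$ particle 2, and $\vv n$ is the initial unit vector from 1 to 2. In the variables $\vv n$ and $\xi=(r_{12}-1)/\e$, the weight has density $\rho\,y_2r_{12}^2f(\xi)e^{-\phi(\xi)}$. Thus $\wav1\le C$.

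Each further link confines a particle to a shell of volume $O(\ell)$, and $y_3,y_4\le C$. Clusters of three or more therefore have weight $O(\ell)$. We call a cluster \emph{exceptional} if it has four or more particles, or if a third particle is linked to both 1 and 2. Exceptional clusters have weight $O(\ell^2)$.

By stationarity and time reversal, $3G_a(t)=\av{[2\vv R_1(0)+\vv A_1(0)]\cdot\vv A_1(t)}$. Since $\av{|\vv R_1|}\le\wav1$,
\begin{equation}\label{eq:Ga}
G_a(t)=G_a(0)+\Ot(t+\e).
\end{equation}

\subsection{Clusters of two particles}

For the rest of this section $t=\e\tau$ with $\tau\le\T$. We have
$$G_r(t)=\wav Z/3\e,\qquad Z=-\e\,\vv n\cdot\vv R_1(t),$$
and $Z=\Ot(1)$ in typical states. We need $\wav Z$ up to $\Ot(\e^2)$.

A typical cluster of two or three particles has kinetic plus repulsive energy $O(\Lambda)$ throughout $[0,t]$, because only bounded forces do work on it. The corresponding solutions of eqs.~(\ref{eq:pair}) and (\ref{eq:wedge}) also have energy $O(\Lambda)$. In this range $f$ has Lipschitz constant $O(\Lambda^\gamma)$. Gronwall's inequality for these second order equations then shows that a perturbing force is amplified by at most $\exp(C\Lambda^{\gamma/2})=\Ot(1)$.

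Suppose the cluster is $\{1,2\}$. In scaled time the true gap $\tilde x$ obeys
$$\ddot{\tilde x}=2f(\tilde x)+\e\,[b+\Ot(\e)],\qquad b=b_0+a .$$
Here $b_0$ is the initial squared transverse relative velocity, which gives the centrifugal force, and $a=\vv n\cdot(\vv A_2-\vv A_1)$ at time zero. Let $x$ solve eq.~(\ref{eq:pair}) with the same initial conditions. Then $|\tilde x-x|\le\e_1$ for a deterministic $\e_1=\Ot(\e)$.

Consider the linearization error $f(\tilde x)-f(x)-f'(x)(\tilde x-x)$. It is $\Ot(\e^2)$ when $|x|>\e_1$. It is only $\Ot(\e)$ when $|x|\le\e_1$, because $f'$ jumps at zero. However, $\av\cdot_2$ is invariant under the motion, so for each $s$ the typical states with $|x(s)|\le\e_1$ have weight $\Ot(\e)$. The weighted mean of the absolute linearization error is therefore $\Ot(\e^2)$ at each time.

The function $\tilde x-x-\e b\zeta$ obeys the linearized equation, driven by twice this error plus $\Ot(\e^2)$. Also $\vv n\cdot\vv n(t)=1+\Ot(\e^2)$. It follows that, with a weighted mean absolute error $\Ot(\e^2)$, $Z$ equals
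\begin{equation}\label{eq:Z2}
Z_2(b)=f(x(\tau))+\e\,b\,f'(x(\tau))\,\zeta(\tau).
\end{equation}

We define $Z_2$ by this formula in all states, whatever the cluster. The same argument with $a=0$ applies to the two particle trajectory of the STA, so
\begin{equation}\label{eq:STA}
K_{STA}(\e\tau)=\wav{Z_2(b_0)}/3\e+\Ot(\e)=\e^{-1}B_2S_0(\tau)+O(1).
\end{equation}
The quantity $a$ depends only on positions, and $f'(x(\tau))\zeta(\tau)$ depends only on $x(0)$ and $\dot x(0)$. We may thus replace $a$ by its mean at fixed $\vv r_1,\vv r_2$, which is evaluated in eq.~(\ref{eq:YBG}). This gives
\begin{equation}\label{eq:two}
\frac{\wav{Z_2(b)}}{3\e}=K_{STA}(\e\tau)+2\left[B_2'-\int dc\,c\,B_3(c)\right]S_1(\tau)+\Ot(\e).
\end{equation}

\subsection{Clusters of three particles}

Let particle 3 be linked to exactly one of particles 1 and 2, and let $c$ be the cosine of the initial bond angle. Then $c\le1/2$. Let $(\xi,\eta)$ solve eq.~(\ref{eq:wedge}) with the actual initial gaps and radial velocities, and set
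$$Z_3=\begin{cases}f(\xi(\tau))-f(x(\tau))+cf(\eta(\tau))&\text{if 3 is linked to 1,}\\ f(\xi(\tau))-f(x(\tau))&\text{if 3 is linked to 2.}\end{cases}$$
We claim that, with the sum running over all such particles,
\begin{equation}\label{eq:cluster}
\wav{\,|Z-Z_2(b)-\textstyle\sum Z_3|\,}=\Ot(\e^2).
\end{equation}
Clusters of two were treated above. In a nonexceptional cluster of three, the bond directions change by $\Ot(\e)$, so the true gaps obey eq.~(\ref{eq:wedge}) with a perturbation $\Ot(\e)$. The integrand is then $\Ot(\e)$, on a set of weight $\Ot(\e)$. For exceptional clusters the integrand is $\Ot(1)$, on a set of weight $\Ot(\e^2)$. This proves eq.~(\ref{eq:cluster}).

To average $\sum Z_3$, use the two gaps and the two bond directions as coordinates. The volume element is $\e^2d\xi\,d\eta\,d\vv n\,d\vv n'\,[1+O(\ell)]$, and the directions contribute $8\pi^2dc$. Since $y_3$ is Lipschitz, it may be replaced by its contact value with error $O(\ell)$. The two outer particles are unlinked and do not repel when $c<1/2-C\ell$, and the remaining range of $c$ has length $O(\ell)$. The restriction $\eta(0)<\ell/\e$ can be dropped, since beyond it $Z_3\ne0$ requires $E\ge\Lambda$. Finally, the two forms of $Z_3$ add up to $\ddot\xi(\tau)-\ddot x(\tau)$. Hence
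\begin{equation}\label{eq:trip}
\wav{\textstyle\sum Z_3}/3\e=\displaystyle\int dc\,B_3(c)W(\tau,c)+\Ot(\e).
\end{equation}

Equations (\ref{eq:two})--(\ref{eq:trip}) determine $G_r$. Integration by parts gives $G(0)=(\rho/3)\int g\nabla^2u$, so $G(0)-K_{STA}(0)=\Delta_0$, where $\Delta_0=\Delta-2k^2$. Setting $\tau=0$ in the result for $G_r$, we find
\begin{equation}\label{eq:Ga0}
G_a(0)=\Delta_0-\int dc\,c\,B_3(c)+\Ot(\e).
\end{equation}
Together with eq.~(\ref{eq:Ga}), this gives
\begin{equation}\label{eq:G}
G(\e\tau)=K_{STA}(\e\tau)+\Delta_0+\Phi(\tau)-B_2^2S_2(\tau)+\Ot(\e).
\end{equation}
Since $G_a(0)$ is bounded, so is $\Delta_0$.

\subsection{From the force correlation function to the memory function}

Let $H=-\dot J$, $\Gamma=\dot H$ and $\hat K=K+k^2$. Differentiation of eq.~(\ref{eq:K}) gives
\begin{equation}\label{eq:volt}
\hat K=\Gamma+\hat K*H .
\end{equation}
By stationarity, and omitting the particle label,
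\begin{eqnarray*}
H(t)&=&\mathrm{Re}\,\av{p_z(t)\,[F_z+ikp_z^2](0)\,e^{-ik\delta z}},\\
\Gamma(t)&=&\mathrm{Re}\,\av{[F_z-ikp_z^2](t)\,[F_z+ikp_z^2](0)\,e^{-ik\delta z}} .
\end{eqnarray*}
In typical states $\delta z=\Ot(t)$. We also have $\av{|F_z|}\le C$ and $\av{F_z^2}\le C/\e$, and hence $\av{|p_z(t)-p_z(0)|}\le Ct$. Expanding the sine and cosine of $k\,\delta z$ and using $\av{p_z^4}=3$, we obtain
\begin{eqnarray}
\Gamma(t)&=&G(t)+3k^2+\Ot(\e)\qquad(t\le\e\T),\label{eq:Gam}\\
H(t)&=&\int_0^t[G(s)+3k^2]\,ds+\Ot(t^2)\qquad(\e\le t\le\e^\alpha).\label{eq:H}
\end{eqnarray}

For $t=\e\tau\le\e\T$ it follows that $\Gamma=\e^{-1}B_2S_0(\tau)+O(1)$ and $H=B_2\int_0^\tau S_0+O(\e)$. Gronwall's inequality applied to eq.~(\ref{eq:volt}) gives $\hat K=O(1/\e)$, and hence $\hat K=\Gamma+O(1)$. Substituting this back gives $\hat K*H=B_2^2S_2(\tau)+O(\e)$. With eqs.~(\ref{eq:G}) and (\ref{eq:Gam}), this is eq.~(\ref{eq:main}).

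At $t=0$ we have $\Phi(0)=0$ and $K=\Gamma(0)-k^2=G(0)+2k^2$ exactly. This completes the proof of Theorem~\ref{th:main}.

\section{Decay of the second short time part}\label{sec:tail}

This section proves Theorem~\ref{th:tail}. For $s>2\tau_c$,
$$K_2(\e s)=\int dc\,B_3(c)\,[W(s,c)-W_\infty(c)],$$
so only eq.~(\ref{eq:wedge}) is involved. We put $q=-c$. All bounds are uniform in $c$.

\subsection{Collision sequences}

An \emph{episode} is a maximal time interval during which $\xi<0$ or $\eta<0$. It is \emph{compound} if both are negative at some instant, and \emph{simple} otherwise. A simple episode entered with normal speed $w$ is a force pulse $f_w$ that is symmetric in time, with area $w$ and duration $\tau_w\le\tau_c$. It reverses one gap velocity and changes the other by $-qw$.

The sum $\sigma=\xi+\eta$ satisfies
$$\ddot\sigma=(2+c)[f(\xi)+f(\eta)]\ge\kappa\max(-\sigma,0).$$
It is therefore negative on at most one interval, of length at most $\sqrt2\,\tau_c$. Outside that interval at most one gap is negative, so every episode lasts less than $4\tau_c$. The same equation bounds the total impulse along a trajectory by $C\sqrt E$.

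A \emph{flight} is the free motion between consecutive episodes, which goes from one wall to the other. Consider a flight of duration $D$ that leaves the $\xi$ wall with $(\dot\xi,\dot\eta)=(v,-w)$. If the next episode were simple, $\xi$ would go from $vD$ to $vD+(2v-qw)\tau_w/2$ during it. It would be concave for $q>0$ and increasing for $q\le0$. The episode is thus compound exactly when
\begin{equation}\label{eq:crit}
vD<(qw-2v)\,\tau_w/2 .
\end{equation}
If it is simple, another flight follows exactly when $v'\equiv qw-v>0$, and the arrival speed of that flight is $v'$.

Call a flight \emph{rising} if its arrival speed exceeds its departure speed, and \emph{falling} in the opposite case. Since $q\le1$, a flight that ends in a compound episode, or is followed by another flight, is rising. By time reversal, a flight that starts from a compound episode, or is preceded by another flight, is falling. Hence a trajectory has at most three episodes, and if it has three, the first and last are simple.

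\subsection{Subtraction of the limiting value}

Let $s\ge12\tau_c$. Then $\ddot x(s)$ does not contribute to eq.~(\ref{eq:W}), and the times $0$ and $s$ lie in different episodes. By the symmetry between $\xi$ and $\eta$,
$$W=\tfrac12\av{f(\xi(0))\ddot\xi(s)+f(\eta(0))\ddot\eta(s)}_3 .$$
By eq.~(\ref{eq:wedge}), this integrand is invariant under reversal of the interval $[0,s]$.

We may therefore keep half of the trajectories and double the result. If one flight lies between $0$ and $s$, we keep the case in which it is rising. If two do, we keep the case in which the normal speed $v$ of the first episode is less than the normal speed $v_3$ of the third, giving ties weight $1/2$. Let $\iota(s)$ be the weight so defined. In both cases the first episode is simple, and by symmetry we may place it on the $\xi$ wall.

Let $s_1$ be the time at which that episode ends. During the first flight $\xi=v(t-s_1)$ and $\eta=w(s_1+D-t)$, so the invariant measure is $p_c(v,-w)\,vw\,dv\,dw\,ds_1\,dD$. Thus
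\begin{equation}\label{eq:param}
W(s,c)=2\int_{v,w,s_1,D>0}p_c(v,-w)\,vw\,f_v(s_1)\,\iota(s)\ddot\xi(s)\;dv\,dw\,ds_1\,dD .
\end{equation}
When eq.~(\ref{eq:crit}) does not hold, $\iota(s)\ddot\xi(s)$ equals
$$\Pi(s)=c\,\Theta(w-v)f_w(s-s_1-D)+2\,\Theta(v'-v)f_{v'}(s-s_3),$$
where
$$s_3=s_1+(D+\tau_w/2)\,qw/v'$$
is the time at which $\xi$ returns to zero.

Suppose $\Pi$ is used in eq.~(\ref{eq:param}) for all $D>0$. Since $qw/v'<2$ when $v'>v$, the integral over $D$ covers each pulse completely. The result is
$$2\int_{v,w>0}p_c(v,-w)\,v^2\left[c\,w^2\Theta(w-v)+\frac{2v'^2}q\Theta(v'-v)\right]dv\,dw=W_\infty(c).$$
The equality holds because $(v,w)$ and $(v,v')$ are exchangeable Gaussian pairs of variance 2, with correlation coefficients $-c/2$ and $c^2/2-1$.

Consequently $W-W_\infty$ is the integral (\ref{eq:param}), restricted to the region (\ref{eq:crit}), with $\iota\ddot\xi$ replaced by $\iota\ddot\xi-\Pi$. For $c\ge0$ this region is empty.

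\subsection{Size of the remainder}

In the region (\ref{eq:crit}) we have $v<qw/2$, $vD\le Cw$, $E\le Cw^2$, and $p_c\le Ce^{-w^2/4}$. The compound episode and both pulses of $\Pi$ occur within a time $4\tau_c$ after $s_1+D$. They contribute only when $s-5\tau_c\le D\le s$, and then $v\le Cw/s$. The integral over $s_1$ supplies a second factor of $v$, so these contributions are $O(s^{-3})$.

A third episode may follow, after a flight of duration $D'$. The time reverse of eq.~(\ref{eq:crit}) gives $v_3\le Cw/(1+D')$. By eq.~(\ref{eq:phi}), the force in this episode is at most $C(1+E)^\gamma v_3$. If the episode contributes, then $v\le v_3$ and $s-6\tau_c\le D+D'\le s$, so again $v\le Cw/s$. Its contribution is therefore at most
$$Cs^{-3}\int_0^s\frac{dD}{1+s-D}=O(s^{-3}\ln s).$$
Since $W$ is bounded on bounded time intervals, this proves the first part of Theorem~\ref{th:tail}.

Now average over $s\in[\tau,2\tau]$, and set $v=\hat v/\tau$ and $D=\tau\hat D$. This extracts a factor $\tau^{-3}$. The remaining integrand contains $\int_\tau^{2\tau}(\iota\ddot\xi-\Pi)\,ds$, which is bounded by $Cw$ and vanishes unless $\hat v\le Cw$ and $\hat D\le2$. Dominated convergence therefore applies.

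Let $U(h,w)$ be the final value of $\dot\xi$ on the trajectory that starts from $(\xi,\eta,\dot\xi,\dot\eta)=(h,0,0,-w)$. For $\hat D<1$ the time integral tends to zero, since only a third episode with $v_3=O(1/\tau)$ can contribute. For $1<\hat D<2$ the integral of $\Pi$ tends to $qw$, and that of $\iota\ddot\xi$ tends to $U(h,w)$ with $h=\hat v\hat D$. To see the latter, use continuous dependence on initial conditions for a fixed time $D_1$ after $s_1+D$. Later impulses are $O(1/D_1)$, and an episode with $\iota\ne1$ has impulse at most $v\to0$.

Since $\hat v^2d\hat v=\hat D^{-3}h^2dh$ and $\int_1^2\hat D^{-3}d\hat D=3/8$, we obtain eq.~(\ref{eq:tail}) with
\begin{equation}\label{eq:A}
\mathcal A(c)=2\int_0^\infty dw\,w\,p_c(0,w)\int_0^{qw\tau_w/2}dh\,h^2\,[\,qw-U(h,w)\,].
\end{equation}
The convergence is dominated in $c$ as well, and $B_3\le C$, so it is uniform in $\e$ and $L$.

\subsection{Sign of the tail}

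It remains to show that $U<qw$ in eq.~(\ref{eq:A}). Let $U'\ge0$ be the final value of $\dot\eta$, and let $P=\int f(\eta)\,ds$. Integration of eq.~(\ref{eq:wedge}) and conservation of energy give
\begin{equation}\label{eq:cons}
(4-q^2)P=qU+2(U'+w),\qquad U^2+qUU'+U'^2=w^2 .
\end{equation}

The quantity $\mathcal N=[\dot\xi^2+4\phi(\xi)]^{1/2}$ goes from $0$ to $U$, and $\mathcal N\dot{\mathcal N}=-qf(\eta)\dot\xi$. Thus $|\dot{\mathcal N}|\le qf(\eta)$. The inequality is strict while both gaps are negative, which does occur because $h<qw\tau_w/2$. Hence $U<qP$, that is,
$$(2-q^2)\,U<q\,(U'+w).$$
If $U\ge qw$, the second of eqs.~(\ref{eq:cons}) gives $U'\le(1-q^2)w$. The right side is then at most $(2-q^2)qw$, which is a contradiction. This completes the proof of Theorem~\ref{th:tail}.

\section{Times long compared with a collision}

This section proves Theorems~\ref{th:slow} and \ref{th:nogo}. We use the following lemma, which is proved in Appendix~\ref{app:dyn}.

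\begin{lemma}\label{lem}
Let $\ddot r=-2u_r'(r)+b(t)$ with $|b|\le\beta$ and $\e\beta\le\kappa$, and let $v=(\dot r^2+4u_r)^{1/2}$. Then $|\dot v|\le\beta$. There is a constant $M\ge1$ such that any interval on which $r<1$ and $v\ge M\e\beta$ has length at most $2\e\tau_c$.
\end{lemma}

\subsection{The slowly varying part}

It suffices to prove Theorem~\ref{th:slow} along sequences for which $t/\e$ is bounded or tends to infinity. Theorem~\ref{th:main} covers the first case, so let $t/\e\to\infty$ with $t\le\e^\alpha$. Then $\Ot(t^2)=o(t)$. We have
$$\int_0^tG_r=\tfrac13\wav I,\qquad I=-\vv n\cdot\int_0^t\vv R_1\,ds=-\vv n\cdot[\vv p_1(t)-\vv p_1(0)]+O(t).$$
Let $I_0$ be the same impulse on the two particle trajectory of the STA. Both impulses are $\Ot(1)$ in typical states, so exceptional clusters contribute $o(t)$ to $\wav{I-I_0}$. There are two other cases.

\paragraph{No third particle touches the pair.}
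Apply Lemma~\ref{lem} with $\beta=C(1+E)$, where $E$ is the initial kinetic plus repulsive energy of the pair. If $v(0)\ge2M\beta t$, the collision ends within $2\e\tau_c$ and does not recur. Both impulses then equal $[v(0)-\dot r(0)]/2+O(\e\beta^2)$. If $v(0)<2M\beta t$, both are $\Ot(t)$, on a set of weight $\Ot(t)$. The total contribution is $O(\e)+\Ot(t^2)=o(t)$.

\paragraph{A third particle touches the pair.}
Write its initial bond length as $1+th$, and let $E$ now refer to all three particles. Touching requires $h\le C(1+\sqrt E)$, and $|I-I_0|\le C(1+\sqrt E)$. In the variables $\xi$, $h$, the bond directions and the momenta, the weight divided by $t$ has density at most $Cf(\xi)e^{-E}$. The range $h<0$ has length $\e/t$ and is negligible. We can therefore use dominated convergence in these variables.

For almost all of their values, Lemma~\ref{lem} applies to each contact in turn, while the other gap is of order $t\gg\e$. Each contact acts as a hard reflection up to $o(1)$, uniformly over the bounded attractive forces. Let $(v,-w)$ be the gap velocities after the initial collision. As in Sec.~\ref{sec:tail}, their weight is $v^2p_c(v,-w)\,dv\,dw$ on $v>0$.

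If $w>0$, the third particle collides at time $th/w$. This adds $cw$ to $I$ if it is bonded to particle 1. If also $v'>0$, the pair recollides at time $tqh/v'$, which adds $v'$ for either bond. There are no further collisions. Summing over the two bonds and integrating over $h$ gives $cw_+^2+2\Theta(q)(v'_+)^2/q$, whose weighted integral is $W_\infty(c)$. In this limiting expression, the requirement that no fourth particle be linked can be dropped at a cost $\Ot(t^2)$.

The two cases give $\int_0^t(G_r-K_{STA})=t\int B_3W_\infty\,dc+o(t)$. With eqs.~(\ref{eq:Ga}), (\ref{eq:Ga0}) and (\ref{eq:H}),
$$H(t)=\int_0^tK_{STA}+t\left[\Delta+k^2+\int dc\,B_3\,(W_\infty-c)\right]+o(t).$$
This holds along every sequence of the type considered. Combined with eq.~(\ref{eq:STA}) and $|\Gamma|\le C/\e$, it shows that $H$ is bounded on $[0,\e^\alpha]$, and that $H=2B_2/\sqrt\pi+o(1)$ outside an initial interval of length $O(\e)$.

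By eq.~(\ref{eq:volt}), $\mathcal K=\int_0^t\hat K$ obeys $\mathcal K=H+\mathcal K*H$. Hence $\mathcal K=H+O(t)$, and then $\mathcal K=H+4B_2^2t/\pi+o(t)$. Therefore
$$\int_0^t(K-K_{STA})=t\,(\Delta+\Phi_\infty)+o(t).$$
Theorem~\ref{th:tail} gives $\int_0^tK_2=O(\e)$, and Theorem~\ref{th:slow} follows.

\subsection{Binary collision approximations}

We show that, for any fixed $\T$, an admissible $K_{bin}(\e\tau)$ is independent of $\tau$ up to $\Ot(\e)$ for $3\tau_c\le\tau\le\T$. Substituting $V_{ij}=u_r+\psi_{ij}$ in the two gradients of eq.~(\ref{eq:bin}) gives four terms. Energies above $\Lambda$ can again be ignored.

\paragraph{The term with two factors of $\nabla u_r$.}
We classify trajectories by the number of BGK collisions. If there is none, Lemma~\ref{lem} shows that the final force vanishes unless $v=\Ot(\e)$ throughout. In that case $f=\Ot(\e)$ on a set of weight $\Ot(\e)$, and the contribution is $\Ot(\e)$. Two or more BGK collisions have probability $O(\e^2)$ and also contribute $\Ot(\e)$.

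A single BGK collision has probability $O(\e)$, so we may use $\ddot x=2f(x)$ before and after it. Since $\tau\ge3\tau_c$, it must occur at a scaled time $s_2$ between an exit from the core, at $s_1$ with speed $v$, and a reentry, at $s_3$ with speed $v'$. The distribution of $v'$ does not depend on $s_2$. From $v(s_2-s_1)=v'(s_3-s_2)$ we get $ds_2=v'ds_3/(v+v')$. The integral of the final force over $s_2$ is thus $v'^2/(v+v')$, which does not depend on $\tau$.

\paragraph{The other terms.}
Consider the term with $\nabla u_r$ at time zero and $\nabla\psi_{12}$ at time $t$. By Lemma~\ref{lem}, outside a set of weight $\Ot(\e)$ we have $1<r(t)<1+\Ot(\e)$. There $\nabla\psi_{12}(\vv r(t))=\psi_{12}'(1^+)\vv n+\Ot(\e)$, so this term is constant to the stated accuracy.

The pair process is stationary and time reversal invariant for the weight $e^{-V_{22}}$ times the Maxwellians. The ratio $ge^{V_{22}}=ye^{\psi_{22}}$ changes by $\Ot(\e)$ along a trajectory. Time reversal therefore reduces the other mixed term to the type just treated.

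In the last term, $\nabla\psi_{12}(\vv r(t))$ changes by $\Ot(\e)$, except for initial separations in a shell of volume $\Ot(\e)$, where it is bounded.

It follows that the means of $K_{bin}(\e s)$ over $[\tau,2\tau]$ and $[2\tau,4\tau]$ differ by $\Ot(\e)$, for fixed $\tau\ge3\tau_c$. By Theorems~\ref{th:main} and \ref{th:tail} and the lower bound on $B_3$, we can fix $\tau$ so that the two means of $K(0,\e s)$ differ by at least a positive constant for all small $\e$. This proves Theorem~\ref{th:nogo} with $\T=4\tau$.

\section{Summary and Conclusions}
\setcounter{paragraph}{0}

\paragraph{The accuracy of the approximations.}
On the collision time scale the memory function is of order $1/\e$, and the error of the STA is of order one. No admissible binary collision approximation has an error of smaller order, even if it is exact at $t=0$. This is consistent with the simulation tests of Ref.~\onlinecite{NVA}. Equation (\ref{eq:main}) reduces the error to $O(\e^{1-\delta})$ and is exact at $t=0$. Its evaluation requires static correlation functions and purely repulsive trajectories with one or two degrees of freedom.

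\paragraph{The nature of the second short time part.}
The three terms of eq.~(\ref{eq:Phi}) have distinct origins. The first is the effect of the mean force on a pair during its collision. The second comes from the projection that distinguishes the memory function from the force correlation function. The third describes repulsive collisions with a third particle, less the portion already counted in the mean force. Its tail arises mainly from a grazing collision that is followed, or preceded, by a simultaneous contact of three particles.

\paragraph{Limitations.}
The results are asymptotic in $\e$, and the tail describes $K$ when $\e\to0$ is taken before $\tau\to\infty$. We have not tested the numerical accuracy of eq.~(\ref{eq:main}) for the Lennard-Jones potential itself. For the slow part we have obtained the initial value, $\Delta+\Phi_\infty$, which a mode coupling description of that part should reproduce for steep cores. Its eventual decay, and hence the diffusion constant, is not determined here.

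\appendix

\section{Static correlation functions}\label{app:static}
\setcounter{paragraph}{0}

\paragraph{Bounds.}
The insertion formula\cite{Widom} for the grand canonical ensemble is
$$\rho^ny_n=e^{n\mu}\,e^{-\sum_{i<j}u_a(r_{ij})}\Big\langle\exp\Big[-\sum_{i\le n}\sum_lu(|\vv r_i-\vv q_l|)\Big]\Big\rangle_{eq},$$
where the $\vv q_l$ are the positions of the fluid particles. These are at least $1/2$ apart, so the sums over $l$ of $|u_a|$ and $|u_a'|$ are bounded. In particular, inserting a particle changes the energy by at least $-B$, for a constant $B$. This gives $\rho^ny_n\le C$.

Given the configuration outside a region of volume $\Omega$, the partition function of the region is at most $\exp(e^{\mu+B}\Omega)$. The region is therefore empty with probability at least $\exp(-e^{\mu+B}\Omega)$. Applying this to the interaction range of the inserted particles gives $\rho^ny_n\ge1/C$. The case $n=1$ bounds $\rho$ above and below.

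Differentiating the insertion formula produces bounded terms and a sum $\sum_l|u_r'|e^{-u_r}$. The mean of this sum is $\rho\int|u_r'|e^{-u_r}d\vv r\le4\pi\rho$. Thus, for $n\le4$,
$$1/C\le y_n\le C,\qquad|\nabla y_n|\le C .$$
Let $\av\cdot_{12}$ denote the mean at fixed $\vv r_1,\vv r_2$. The same argument, with the bounded Lipschitz factor $\vv A_i$ inside the average, shows that $y_2\av{\vv A_i}_{12}$ is uniformly Lipschitz for $r_{12}\ge1/2$.

\paragraph{The mean attractive force at contact.}
The derivative of the insertion formula for $n=2$ is the Yvon-Born-Green equation,
\begin{equation}\label{eq:grad}
\nabla_2y_2=y_2\av{\vv A_2}_{12}+\rho\int d\vv r_3\,y_3\,e^{-u_r(r_{13})}\,\nabla_2e^{-u_r(r_{23})} .
\end{equation}
Take $r_{12}=1$, and let $c$ be the cosine of the bond angle at particle 2. The last factor confines $r_{23}$ to $[1-\e,1]$, and its component along $\vv n$ has radial integral $c+O(\e)$. The factor $e^{-u_r(r_{13})}$ is one for $c<1/2-C\e$ and zero for $c>1/2+C\e$. Average over orientations (denoted by a bar) and add the corresponding equation for particle 1. The result is
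\begin{equation}\label{eq:YBG}
\overline{y_2\av a_{12}}=2y'(1)-4\pi\rho\int dc\,c\,y_3(c)+O(\e).
\end{equation}
By the Lipschitz property this holds for all $r_{12}\in[1-\e,1]$.

\paragraph{The potential of mean force.}
Differentiate eq.~(\ref{eq:grad}) once more, holding $\vv r_3-\vv r_2$ fixed in the integral. The only term not already bounded contains
$$\int d\vv r_3\,|\nabla e^{-u_r(r_{13})}|\,|\nabla e^{-u_r(r_{23})}|\le2\pi/r_{12},$$
where we used $d\vv r_3=2\pi r_{13}r_{23}\,dr_{13}\,dr_{23}/r_{12}$. Hence $y'$ is uniformly Lipschitz, and $v_{MF}=u_r-\ln y$ has the admissible form.

The repulsive part of $v_{MF}$ has zero force beyond the first minimum $r_m$ of $v_{MF}$. If $r_m<1$, convexity gives $|u_r'(r)|\le|y'(r_m)/y(r_m)|\le C$ for $r>r_m$. If $r_m\ge1$, the truncated force is still Lipschitz for $r>1$. In both cases it has the admissible form.

\section{Two dynamical estimates}\label{app:dyn}
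\setcounter{paragraph}{0}

\paragraph{Atypical states.}
We bound the speeds by using stationarity, a device familiar from the construction of equilibrium dynamics for infinite systems.\cite{Lanford} Let $\chi\ge0$ be a smooth function of bounded support that equals one on the ball of radius $r_a+6$, and let
$$\Xi=\sum_j\chi(\vv r_j-\vv r_1)\,e^{|\vv p_j|^2/4}.$$
Then
$$\Big\langle\sup_{0\le s\le1}\Xi(s)\Big\rangle\le\av\Xi+\av{|\dot\Xi|}\le C .$$
The last step uses the independence of momenta and positions and the bound $\av{\sum_j\chi\,|\vv F_j|}\le C$. That bound follows from $y_2,y_3\le C$ and $\int|u_r'|e^{-u_r}d\vv r\le4\pi$.

By Markov's inequality, condition (i) of Sec.~\ref{sec:short} fails with probability at most $Ce^{-\Lambda/4}$. Each $g_n$ is bounded by $Ce^{-u_r}$ for any of its pairs, so condition (ii) fails with probability at most $Ce^{-\Lambda}$.

\paragraph{Proof of Lemma~\ref{lem}.}
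The first statement follows from $v\dot v=b\dot r$. For the second, let $d=1-r$ and $d_*=\e^2\beta/2\kappa$. When $d>0$ we have $\ddot d\le-2\kappa\e^{-2}(d-d_*)$, so an excursion above $d_*$ lasts at most $\e\tau_c$.

In the layer $0\le d\le d_*$ we have $4u_r\le C(\e\beta)^2$. For large $M$ this implies $|\dot r|\ge v/2\ge M\e\beta/2$. The layer is therefore crossed without turning, in a time at most $\e/\kappa M$. An interval with $r<1$ consists of at most two crossings and one excursion, and the lemma follows for large $M$.

\end{document}
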